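\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\title{A short proof of Fuglede's conjecture in $\Z_p\times\Z_{p^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that a subset of $\Z_p\times\Z_{p^n}$ is spectral if and only if
it is a tile. We give a self-contained proof of about two pages. It treats
both directions at once and makes no case distinction on the size of the set.
One chain of subgroups supplies both a tiling complement and a spectrum. The
proof also shows that every positive-definite weak tile of this group is a
tile and is spectral.
\end{abstract}

\section{Introduction}

Let $A$ be a nonempty subset of a finite abelian group $G$. It is a
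\emph{tile} if the translates $A+t$, $t\in T$, partition $G$ for some
$T\subseteq G$, called a \emph{tiling complement}. It is \emph{spectral} if
some set $\Lambda$ of characters of $G$, called a \emph{spectrum}, restricts
to an orthogonal basis of $L^2(A)$. Fuglede's conjecture \cite{Fu} for $G$
says that these two properties are equivalent.

\begin{theorem}\label{main}
Let $p$ be a prime, $n\ge1$, and $G=\Z_p\times\Z_{p^n}$. For a nonempty set
$A\subseteq G$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $A$ is a tile.
\item[\rm(ii)] $A$ is spectral.
\item[\rm(iii)] There is a function $h\colon G\to\mathbb R$ with
\begin{equation}\label{pd}
h\ge0,\qquad \wh h\ge0,\qquad h(0)=1,\qquad \one_A*h=\one_G.
\end{equation}
\end{enumerate}
\end{theorem}

\paragraph{Previous work.}
The equivalence of (i) and (ii) is due to Iosevich, Mayeli and Pakianathan
\cite{IMP} for $n=1$, to Shi \cite{Shi} for $n=2$, and to Zhang \cite{Zh} for
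all $n$. Zhang's proof uses an equidistribution criterion and a divisibility
lemma. It splits into six theorems according to the direction and the size of
$A$, four of them with further cases. Spectral sets of size $mp^s$, $1<m<p$,
are excluded by a separate induction that starts from \cite{IMP,Shi}. Later,
Fan, Kadir and Li \cite{FKL} described the tiles of this group, and Fan and
Zhang \cite{FZ} derived (i)$\Rightarrow$(ii) from a periodicity property of
its tilings. We know of no proof of (ii)$\Rightarrow$(i) for general $n$ other
than Zhang's.

Condition (iii), called \emph{pd-tiling}, is a form of the weak tiling of Lev
and Matolcsi \cite{LM}. It was introduced by Kiss, Matolcsi, Matolcsi and
Somlai \cite{KMMS}, who showed that it follows from either (i) or (ii) in
every finite abelian group. It is known to imply tiling in $\Z_p^2$
\cite{KMMS}, in $\Z_{p^n}$ \cite{KLMS} and in $\Z_{p^aq^b}$ \cite{FK}, but it
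does not do so in all cyclic groups \cite{FK}.

\paragraph{What is new.}
Suppose that the translates $A+t$, $t\in T$, are disjoint and that the
characters in $\Lambda$ are orthogonal on $A$. Then
\begin{equation}\label{squeeze}
|\Lambda|\le|A|\le|G|/|T|.
\end{equation}
If moreover $|T|\,|\Lambda|=|G|$, both inequalities are equalities, so $A$ is
both spectral and a tile. We find such a pair by constructing a chain of
subgroups in which every step contributes a factor $p$ either to $|T|$ or to
$|\Lambda|$. No equidistribution or divisibility lemma is needed, and the fact
that $|A|$ is a power of $p$ comes out at the end.

The new ingredient is the existence of this chain (Lemma~\ref{chain}). To our
knowledge the implications from (iii) to (i) and (ii) are also new for
$n\ge2$. Section~\ref{sec:weights} reproves known facts from
\cite{KMMS,KLMS}. The sets $T$ and $\Lambda$ are analogues of the digit sets
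that Coven and Meyerowitz \cite{CM} and {\L}aba \cite{La} use in the integers.
We assume only basic Fourier analysis on finite abelian groups and the fact
that roots of unity of the same order are Galois conjugate.

\paragraph{Notation.}
The dual group $\wh G$ is written multiplicatively. We put
$\wh f(\chi)=\sum_x f(x)\overline{\chi(x)}$ and
$(f*g)(x)=\sum_y f(y)g(x-y)$, and we write $f[S]=\sum_{s\in S}f(s)$. For a
subgroup $H\le G$, the group $H^\perp$ of characters trivial on $H$ is
identified with the dual of $G/H$. The characters in $H^\perp$ add up to
$(|G|/|H|)\one_H$, which gives the Poisson formula
\begin{equation}\label{poisson}
f[H]=\frac{|H|}{|G|}\,\wh f\,[H^\perp].
\end{equation}

\section{From sets to weights}\label{sec:weights}

\begin{proof}[Proof that each of {\rm(i)} and {\rm(ii)} implies {\rm(iii)}]
If $T$ is a tiling complement of $A$, take $h=|T|^{-1}\one_T*\one_{-T}$. Then
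\eqref{pd} holds, since $\wh h=|T|^{-1}|\wh{\one_T}|^2$ and
$\one_A*\one_T=\one_G$.

If $\Lambda$ is a spectrum of $A$, so that $|\Lambda|=|A|$, take
\[
h=|\Lambda|^{-2}\Bigl|\sum_{\lambda\in\Lambda}\lambda\Bigr|^2
 =|\Lambda|^{-2}\sum_{\lambda,\mu\in\Lambda}\lambda\overline\mu .
\]
The first expression shows that $h\ge0$ and $h(0)=1$, and the second that
$\wh h\ge0$. By orthogonality, $\one_A*(\lambda\overline\mu)$ is $0$ for
$\lambda\ne\mu$ and is the constant $|A|$ for $\lambda=\mu$. Hence
$\one_A*h=\one_G$.
\end{proof}

A \emph{weight} on a finite abelian $p$-group is a function $w$ such that
\[
w\ge0,\qquad \wh w\ge0,\qquad w(0)>0,\qquad
w(ux)=w(x)\ \text{ for all $x$ and all integers $u$ prime to $p$}.
\]
The last condition gives $\wh w(\chi^u)=\wh w(\chi)$ as well. Thus \emph{each
of $w$ and $\wh w$ is constant on the generators of any cyclic subgroup}.
Recall that the generators of a nontrivial cyclic $p$-group are the elements
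outside its subgroup of index $p$.

\begin{lemma}\label{average}
Suppose that $h$ satisfies \eqref{pd}. Let $w$ be the average of the functions
$h_u(x)=h(ux)$ over the units $u$ modulo $|G|$. Then $w$ is a weight, and
\begin{enumerate}
\item[\rm(a)] if $x\ne0$ and $w(x)>0$, then $x\notin A-A$;
\item[\rm(b)] if $\chi\ne1$ and $\wh w(\chi)>0$, then $\wh{\one_A}(\chi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation $\one_A*h=\one_G$ says that $\wh{\one_A}\,\wh h$ equals $|G|$ at
$\chi=1$ and vanishes elsewhere. We have $\wh{h_u}(\chi^u)=\wh h(\chi)$. Also
$\wh{\one_A}(\chi^u)$ is a Galois conjugate of $\wh{\one_A}(\chi)$, so these
two numbers vanish together. Hence every $h_u$ satisfies \eqref{pd}. So does
their average $w$, which is therefore a weight, and (b) follows. For $a\in A$
we have
\[
1=(\one_A*w)(a)=1+\sum_{a'\in A\setminus\{a\}}w(a-a'),
\]
which gives (a).
\end{proof}

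\section{The chain lemma}

\begin{lemma}\label{chain}
Let $G$ be a finite abelian $p$-group with a cyclic subgroup $C$ of index at
most $p$, and let $w$ be a weight on $G$. Then there is a chain of subgroups
$0=G_0<G_1<\dots<G_r=G$, each of index $p$ in the next, in which every step
$M<N$ satisfies at least one of
\[
{\rm(P)}\quad w>0\text{ on all of }N\setminus M,
\qquad\qquad
{\rm(F)}\quad \wh w>0\text{ on all of }M^\perp\setminus N^\perp .
\]
\end{lemma}

\begin{proof}
We use induction on $|G|$. If $G=0$ there is nothing to prove. Otherwise we
may assume that $|C|=p^n$ with $n\ge1$, taking $C=G$ if $|G|=p$.

\medskip\noindent
\emph{Case 1: $w(e)>0$ for some $e\notin C$ of order $p$.}
Then $G=\langle e\rangle\oplus C$, and we take the chain
\[
0<\langle e\rangle<\langle e\rangle\oplus p^{n-1}C<\dots
<\langle e\rangle\oplus pC<\langle e\rangle\oplus C .
\]
The first step satisfies (P). Suppose that (F) fails at a later step, from
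$M=\langle e\rangle\oplus p^{i+1}C$ to $N=\langle e\rangle\oplus p^iC$, where
$0\le i<n$. Since $G/M$ is cyclic, so is $M^\perp$, and
$M^\perp\setminus N^\perp$ is its set of generators. So $\wh w$ vanishes on
this whole set.

Let $y\in N\setminus M$ and $Y=\langle y\rangle$. As
$Y^\perp\supseteq N^\perp$, we have
\[
\wh w[Y^\perp]\ \ge\ \wh w[N^\perp]\ =\ \wh w[M^\perp].
\]
The $C$-component of $y$ generates $p^iC$, so $|Y|=p^{n-i}=|M|$ and
$pY=p^{i+1}C\subseteq M\setminus\{e\}$. The Poisson formula \eqref{poisson}
now gives
\[
w[Y]\ \ge\ w[M]\ \ge\ w[pY]+w(e)\ >\ w[pY].
\]
Thus $w$ is positive at some generator of $Y$, and hence at $y$. So the step
satisfies (P).

\medskip\noindent
\emph{Case 2: $w(e)=0$ for every $e\notin C$ of order $p$.}
Let $Z$ be the subgroup of order $p$ in $C$. We claim that
\begin{equation}\label{const}
w\text{ is constant on }y+Z\text{ for every }y\notin Z.
\end{equation}
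If $py=0$, the coset consists of elements of order $p$ outside $C$, so $w$
vanishes on it. If $py\ne0$, then $\langle py\rangle$ is a nonzero subgroup of
$C$ and so contains $Z$. Every element of $y+Z$ then has the form $(1+kp)y$,
and $w((1+kp)y)=w(y)$. This proves \eqref{const}.

We take $0<Z$ as the first step. If it fails (P), then $w$ vanishes on
$Z\setminus\{0\}$. A character $\chi\notin Z^\perp$ sums to zero over each
coset of $Z$, so \eqref{const} gives $\wh w(\chi)=w(0)>0$. The step then
satisfies (F).

For the remaining steps, let $\pi\colon G\to G/Z$ be the quotient map and put
$v(\pi(y))=w[y+Z]$. Then $\wh v$ is the restriction of $\wh w$ to $Z^\perp$,
and $v$ is a weight on $G/Z$. The cyclic subgroup $C/Z$ has index at most $p$,
so by induction there is a chain for $v$. Its preimage is a chain from $Z$ to
$G$. Property (F) carries over because $\wh v=\wh w$ on $Z^\perp$. Property
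(P) carries over because $w(y)=v(\pi(y))/p$ for $y\notin Z$, by \eqref{const}.
\end{proof}

\section{End of the proof of Theorem~\ref{main}}\label{sec:end}

\begin{proof}[Proof that {\rm(iii)} implies {\rm(i)} and {\rm(ii)}]
Take the weight $w$ from Lemma~\ref{average} and its chain from
Lemma~\ref{chain}, with $C=0\times\Z_{p^n}$. Let $I$ be the set of
$j\in\{1,\dots,r\}$ for which the step $G_{j-1}<G_j$ satisfies (P). Let $J$ be
the set of remaining indices, whose steps satisfy (F). For $j\in I$, let $T_j$
be a set of representatives of the $p$ cosets of $G_{j-1}$ in $G_j$. For
$j\in J$, let $\Lambda_j$ be a set of representatives of the $p$ cosets of
$G_j^\perp$ in $G_{j-1}^\perp$. Put
\[
T=\sum_{j\in I}T_j\subseteq G,\qquad
\Lambda=\prod_{j\in J}\Lambda_j\subseteq\wh G,
\]
where an empty sum is $\{0\}$ and an empty product is $\{1\}$.

Let $t,t'\in T$ come from different choices of summands, and let $j$ be the
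largest index at which the choices differ. Then
$t-t'\in G_j\setminus G_{j-1}$, so $t\ne t'$ and $w(t-t')>0$. Hence
$|T|=p^{|I|}$, and by Lemma~\ref{average}(a) the translates $A+t$, $t\in T$,
are disjoint.

Let $\lambda,\lambda'\in\Lambda$ come from different choices of factors, and
let $j$ be the smallest index at which the choices differ. Then
$\lambda/\lambda'\in G_{j-1}^\perp\setminus G_j^\perp$, so
$\lambda\ne\lambda'$ and $\wh w(\lambda/\lambda')>0$. Hence
$|\Lambda|=p^{|J|}$, and by Lemma~\ref{average}(b) the characters in $\Lambda$
are orthogonal on $A$.

Thus \eqref{squeeze} applies. Since $|T|\,|\Lambda|=p^r=|G|$, we get
$|A|\,|T|=|G|$ and $|\Lambda|=|A|$. So $T$ is a tiling complement of $A$ and
$\Lambda$ is a spectrum of $A$.
\end{proof}

\section{Two remarks}

\paragraph{Common spectra and complements.}
The sets $T$ and $\Lambda$ of Section~\ref{sec:end} are built from $h$ alone.
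In Section~\ref{sec:weights}, $h$ is built from the given tiling complement or
spectrum alone. So the proof also shows that, in $\Z_p\times\Z_{p^n}$, all
sets with a given tiling complement have a common spectrum, and all sets with
a given spectrum have a common tiling complement.

\paragraph{The index $p$ in Lemma~\ref{chain} cannot be replaced by $p^2$.}
In $G=\Z_{p^2}\times\Z_{p^2}$, let $S=\{0,\dots,p-1\}^2$, and let $w(x)$ be
the average of $(\one_S*\one_{-S})(ux)$ over the units $u$. This is a weight.
It vanishes at every element of order $p$, because $S-S$ contains no such
element. So no first step $0<G_1$ satisfies (P). With the usual identification
of $\wh G$ and $G$, the function $\wh w$ vanishes at $(1,p)$ and $(p,1)$.
These two characters generate $\wh G$, so one of them lies outside
$G_1^\perp$, and (F) fails too. Thus the lemma does not extend to the groups
$\Z_{p^m}\times\Z_{p^n}$ about which Zhang asks at the end of \cite{Zh}.

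\end{document}
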